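\documentclass[10pt,oneside]{amsart}
\usepackage[paper=a4paper,text={136mm,208mm},centering]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rA}{\widetilde{\mathcal{A}}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\sg}{\mathfrak{s}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CloseDef}{\leavevmode\unskip\nobreak\hfill\quad$\lozenge$}

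\begin{document}

\title{A zigzag refinement of the doubled Rasmussen invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rushworth's doubled Rasmussen invariant bounds the genus of a restricted class of cobordisms between virtual knots. We lift it, in characteristic two, to an invariant with values in a totally ordered group, and show that the lift bounds the genus of every cobordism. This bound strictly refines that of the virtual Rasmussen invariant in characteristic two, and the values of the lift form a group of infinite rank. Further, we show that the doubled Rasmussen invariant itself bounds the genus of all $2$-colourable cobordisms, but is unbounded on knots of slice genus one and fixed odd writhe. Finally, characteristic two is forced: in any other characteristic the doubled Khovanov differential need not square to zero.
\end{abstract}

\maketitle

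\section{Introduction}

\subsection{Statement of results}
This paper strengthens the genus bound that comes from doubled Khovanov homology. Rushworth \cite{Rus18} associates to a virtual knot $K$ a pair of integers $(s_1(K),s_2(K))$, the \emph{doubled Rasmussen invariant}, whose second entry is the odd writhe $J(K)$. For knots with $s_2(K_1)=s_2(K_2)$ his bound \cite[Theorem 5.3]{Rus18} reads
\begin{equation}\label{Eq:old}
|s_1(K_1)-s_1(K_2)|\le 2g(S).
\end{equation}
It applies to the cobordisms $S$ that he calls \emph{targeted}. These consist of splitting saddles followed by merging saddles, all compatible with one red and green colouring. We replace the pair $(s_1,s_2)$ by a finer invariant, for which the inequality holds with no hypothesis on $S$ or on the knots.

We work in characteristic two, for a reason given below. Thus $s_1$ denotes the characteristic two form of Rushworth's invariant, and $s$ that of the virtual Rasmussen invariant of Dye, Kaestner, and Kauffman \cite{DKK}. Cobordisms between knots are always oriented and connected.

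The \emph{zigzag invariant} of $K$ is a finite sequence
\[
\zz(K)=(s(K);a_1,\dots,a_m),
\]
where $m\ge0$ is even and the $a_i$ are non-zero integers. Such sequences form a totally ordered Abelian group $\ZZ$. Two of them are compared first by $s$, and then lexicographically by $(1/a_1,\dots,1/a_m,0)$. Those with $m=0$ form a copy of $2\Z$, so the $a_i$ describe an infinitesimal correction to $s(K)$.

\begin{theorem*}[Proposition \ref{Prop:properties} of Section \ref{Subsec:properties}]
The invariant $\zz$ is additive under connect sum and changes sign under mirror image. It determines the doubled Rasmussen invariant:
\[
s_1(K)=s(K)-\sum_{i\text{ odd}}a_i-2\sum_{i\text{ even}}a_i,\qquad s_2(K)=-\sum_i\sgn a_i .
\]
\end{theorem*}

Our main result is the following. A cobordism is \emph{$2$-colourable} if the diagrams appearing in it can be consistently coloured red and green, with the colour changing at each classical crossing. Targeted cobordisms have this property.

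\begin{theorem*}[Theorem \ref{Thm:main} of Section \ref{Subsec:genus}]
Every cobordism $S$ between virtual knots $K_1$ and $K_2$ satisfies
\[
|\zz(K_1)-\zz(K_2)|\le 2g(S).
\]
If $S$ is not $2$-colourable the inequality is strict. If $S$ is $2$-colourable then $s_2(K_1)=s_2(K_2)$ and \eqref{Eq:old} holds.
\end{theorem*}

Forgetting the $a_i$ gives $|s(K_1)-s(K_2)|\le2g(S)$, the analogue of the bound in \cite{DKK}. The theorem is strictly stronger. For example, the least genus of a cobordism from the torus knot $T(2,2n+1)$ to the positive virtual trefoil is $n$, whereas the virtual Rasmussen invariant gives only $n-1$ (Corollary \ref{Cor:torus}).

One might hope that \eqref{Eq:old} itself holds for all cobordisms. It does not, and no function of the genus and the odd writhe can replace its right-hand side.

\begin{theorem*}[Theorem \ref{Thm:unbounded} of Section \ref{Subsec:unbounded}]
For each even integer $j$, the invariant $s_1$ is unbounded above and below on virtual knots of slice genus one with $s_2=j$.
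\end{theorem*}

Together $s$, $s_1$, and $s_2$ take values in a group of rank three. The zigzag invariant contains much more.

\begin{theorem*}[Theorem \ref{Thm:rank} of Section \ref{Subsec:rank}]
There is an infinite family of virtual knots with $s=s_1=s_2=0$ whose zigzag invariants are linearly independent.
\end{theorem*}

The reason for working in characteristic two is a gap in the construction of \cite{Rus18}. The proof that $d^2=0$ omits the face formed by two single cycle smoothings on different cycles, and this face fails to commute up to sign unless $2=0$. Proposition \ref{Prop:nogo} exhibits the failure on a diagram of the unknot, and shows that it persists for every other formula for the single cycle map. The reduction modulo two is a chain complex, and it is a specialisation of the complex used here. Our proofs do not rely on the results of \cite{Rus18}.

We note two limitations. As a numerical genus bound, $\zz$ improves on $s$ by at most one. Also, we do not determine which elements of $\ZZ$ are realised by knots.

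\subsection{Deforming virtual Khovanov homology}
An edge in the cube of smoothings of a virtual diagram may take one cycle to one cycle. Manturov \cite{Man} assigns the zero map to such an edge, as do Dye, Kaestner, and Kauffman, and the resulting Lee homology is generated by orientations. Rushworth assigns it a non-zero map, and obtains generators indexed by the $2$-colourings of Kauffman \cite{Kau}. He compares the two Rasmussen invariants in \cite{Rus19} and studies $2$-colourings further in \cite{Rus21}. In \cite{Rus26} he develops doubled theories in $\mathbb{RP}^3$, including one in characteristic two, with genus bounds for a restricted class of cobordisms. A recent preprint of Nikonov \cite{Nik}, which we have not been able to consult, also concerns virtual Khovanov homology.

Our starting point is that both choices are specialisations of one complex over $\F_2[U,V]/(UV)$. This complex belongs to the family constructed by Turaev and Turner \cite{TT}. Inverting $U$ recovers orientations and inverting $V$ recovers $2$-colourings. The zigzag is a string of differentials leading from one generator to the other.

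Complexes over this ring were classified up to local equivalence by Dai, Hom, Stoffregen, and Truong \cite{DHST} in the setting of knot Floer homology, building on Hom's ordered group \cite{Hom}. Our zigzags are their standard complexes, and the use of the order to prove linear independence is due to Hom. As our gradings differ from theirs we prove the classification that we need, using linear relations in the manner of Gelfand and Ponomarev \cite{GP}. A closely related algebra governs the Khovanov homology of four-ended tangles \cite{KWZ}. For local equivalence in the Khovanov homology of classical knots see \cite{DLS,Lew,Lip}; on classical knots our invariant reduces to $s$.

\subsection{Plan of the paper}
Section \ref{Sec:complex} describes the complex and its relation to doubled Khovanov homology. In Section \ref{Sec:local} we compute its two localisations and the maps that cobordisms induce on them. Section \ref{Sec:zigzag} constructs the zigzag invariant, and Section \ref{Sec:applications} contains the applications.

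\section{A Khovanov complex in two variables}\label{Sec:complex}

\subsection{Definition}
Set
\[
\F=\Z/2,\qquad \R=\F[U,V]/(UV),\qquad h=U+V^2 ,
\]
and give $U$ and $V$ quantum degrees $-2$ and $-1$. Bidegrees are written with the homological degree first, and $\{n\}$ raises quantum degree by $n$. All links are non-empty. We write $\sigma$ and $\tau$ for the positive and the virtual crossing on two strands.

\begin{definition}\label{Def:tqft}
Let $\Gamma$ be a closed $1$-manifold with $c$ cycles. The commutative $\R$-algebra $\A(\Gamma)$ has a generator $x_p$, called a \emph{dot}, for each point $p\in\Gamma$ equipped with a local orientation. The relations are $x_p^2=hx_p$ and, for $p$ and $q$ on the same cycle,
\[
x_q=\begin{cases}x_p&\text{if the local orientations agree,}\\ x_p+U&\text{otherwise.}\end{cases}
\]
As $U^2=hU$, this algebra is free of rank $2^c$. We place $1$ in quantum degree $c$, and each dot lowers the degree by $2$.

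A saddle sends a polynomial in dots placed away from it to the same polynomial multiplied by
\begin{itemize}
\item $1$, if it merges two cycles;
\item $x_p+x_q+h$, if it splits a cycle, where $p$ and $q$ lie on the two new cycles and their local orientations agree on the old one;
\item $V$, if it takes one cycle to one cycle.
\end{itemize}
A birth induces the inclusion. The death of a cycle containing $p$ acts on the corresponding tensor factor by $\epsilon(1)=0$, $\epsilon(x_p)=1$. Saddles have degree $-1$, and births and deaths have degree $1$.\CloseDef
\end{definition}

\begin{definition}
Let $D$ be an oriented virtual link diagram with writhe $w(D)$ and $n_-$ negative crossings. The \emph{height} $|\Gamma|$ of a smoothing $\Gamma$ is its number of $1$-resolutions minus $n_-$. The complex $C(D)$ is the direct sum of the modules $\A(\Gamma)\{|\Gamma|+w(D)\}$, placed in homological degree $|\Gamma|$. Its differential is the sum of the saddle maps along the edges of the cube.\CloseDef
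\end{definition}

Definition \ref{Def:tqft} spells out the unoriented topological quantum field theory with algebra $\R[x]/(x^2+hx)$, involution $x\mapsto x+U$, and crosscap element $V$. In the notation of Turaev and Turner its parameters are $(\lambda,\mu,\beta,a,t)=(V,0,U,1,0)$. We use their result in the following form.

\begin{theorem}[{\cite[Sections 2--4]{TT}}]\label{Thm:TT}
The maps of Definition \ref{Def:tqft} define a functor on unoriented cobordisms which satisfies Bar-Natan's sphere, torus, and four-tube relations. Consequently $C(D)$ is a chain complex, and the cobordisms of \cite[Section 4.3]{BN} give a homotopy equivalence for each classical Reidemeister move.
\end{theorem}

These equivalences preserve bidegree. They and their homotopies are matrices of undotted cobordisms which are products outside the disc of the move, so they commute with dots placed outside that disc. The virtual and mixed moves leave $C(D)$ unchanged.

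Setting $U=V=0$ gives Manturov's complex over $\F$. Setting $U=V^2=0$ gives the doubled Khovanov complex of \cite[Definition 2.1]{Rus18} modulo two: its upper and lower generators are $v^{\mathrm u}=v$ and $v^{\mathrm l}=Vv$.

\subsection{The reduced complex}
Let $\rA(\Gamma)\subset\A(\Gamma)$ be the $\R$-subalgebra generated by all sums $x_p+x_q$. Let $\rC(D)\subset C(D)\{-1\}$ be the direct sum of these submodules. No basepoint is involved, and the crossingless unknot has $\rC=\R$. The splitting below extends those of Shumakovitch and Wigderson \cite{Shu,Wig}.

\begin{proposition}\label{Prop:reduced}
Let $D$ be a virtual link diagram and $x_p$ a dot on it, away from the crossings.
\begin{enumerate}[(i)]
\item $\rC(D)$ is a subcomplex of free modules and $C(D)\{-1\}=\rC(D)\oplus x_p\rC(D)$, the two summands being isomorphic up to a shift. Births, deaths, and saddles between non-empty diagrams preserve $\rC$, and its homotopy type is a link invariant.
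\item $\rC(D_1\#D_2)\cong\rC(D_1)\otimes_\R\rC(D_2)$ for any connect sum of diagrams.
\item If $\overline D$ is obtained by switching all classical crossings of $D$, then $\rC(\overline D)\cong\rC(D)^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$: Choose one dot $x_q$ on each cycle of $\Gamma$ that misses $p$. As $(x_p+x_q)^2=h(x_p+x_q)$, the square-free monomials in these $c-1$ sums form a basis of $\rA(\Gamma)$. Together with their multiples by $x_p$ they form a basis of $\A(\Gamma)$. Saddles and births commute with dots and send $1$ into $\rA$, so they preserve $\rA$. For a death, put $p$ on a surviving cycle; each basis monomial is then sent to a basis monomial or to zero. The equivalences and homotopies of Theorem \ref{Thm:TT} are composed of these maps, so they restrict to $\rC$.

$(ii)$: The merging saddle from $D_1\sqcup D_2$ to $D_1\#D_2$ induces a chain map. If the points $p$ are placed next to the saddle, it takes the product of the monomial bases to the monomial basis.

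$(iii)$: The cube of $\overline D$ is that of $D$ reversed. The pairing $(y,y')\mapsto\epsilon^{\otimes c}(x_pyy')$ on $\rA(\Gamma)$ is homogeneous, and modulo $(U,V)$ it pairs complementary monomials. It is therefore perfect. A saddle is adjoint to its reverse, as multiplication and comultiplication are adjoint in a Frobenius algebra and both commute with $x_p$.
\end{proof}

\subsection{Other characteristics}
In \cite{Rus18} a smoothing with two cycles is assigned the module with basis $v^{\mathrm u}_{\pm\pm}$, $v^{\mathrm l}_{\pm\pm}$. It consists of two copies of Khovanov's module, the lower one shifted by $-1$. Merges and splits act by Khovanov's maps $m$ and $\Delta$ on each copy.

\begin{proposition}\label{Prop:nogo}
Work with these modules and maps over a field in which $2\ne0$. Suppose that, on smoothings with two cycles, a single cycle edge at the $i$-th cycle is assigned $\pm\eta_i$, where $\eta_1,\eta_2$ are any fixed maps of degree $-1$. Then there is a diagram of the unknot for which $d^2\neq0$, whatever signs are placed on the cube.
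\end{proposition}

\begin{proof}
The closure of $\sigma\sigma^{-1}\tau$ is a diagram of the unknot. One route around its square of smoothings consists of two single cycle edges, and the other of a split and a merge. Insert a copy of it into each lobe of a one-crossing diagram of the unknot, and resolve the middle crossing so as to separate the lobes. If $d^2=0$, the faces of the remaining cube give
\[
\eta_1^2(v^{\mathrm u}_{++})=\pm2v^{\mathrm u}_{-+},\qquad
\eta_2^2(v^{\mathrm u}_{++})=\pm2v^{\mathrm u}_{+-},\qquad
\eta_1\eta_2=\pm\eta_2\eta_1 .
\]
For reasons of degree each $\eta_i(v^{\mathrm u}_{++})$ is a multiple of $v^{\mathrm l}_{++}$, and it is non-zero by the first two equations. Hence $\eta_1\eta_2(v^{\mathrm u}_{++})$ is a non-zero multiple of $v^{\mathrm u}_{-+}$, while $\eta_2\eta_1(v^{\mathrm u}_{++})$ is a non-zero multiple of $v^{\mathrm u}_{+-}$. This contradicts the third equation.
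\end{proof}

Thus \cite[Proposition 2.2]{Rus18} fails over $\Q$ and over $\Z$. The perturbed differential of \cite[Definition 3.1]{Rus18} fails with it, as one sees by passing to the associated graded object.

\section{The two localisations}\label{Sec:local}

\subsection{Generators}
Let $X$ denote $U$ or $V$. Inverting $X$ kills the other variable and makes $h$ invertible, so each $x_p/h$ is an idempotent. Reversing the local orientation at $p$ replaces it by the complementary idempotent if $X=U$, and fixes it if $X=V$.

A \emph{$U$-labelling} of a $1$-manifold is an orientation, and a \emph{$V$-labelling} is a colouring of its components red or green. The algebra $X^{-1}\A(\Gamma)$ has a basis of orthogonal idempotents $e_\ell$ indexed by the $X$-labellings of $\Gamma$. Here $x_p/h$ fixes $e_\ell$ if $\ell$ agrees with the local orientation at $p$ (respectively, if $p$ is red), and kills it otherwise.

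\begin{lemma}\label{Lem:saddle}
A saddle sends $e_\ell$ to a unit multiple of $e_{\ell'}$ if there is a labelling $\ell'$ of its target agreeing with $\ell$ away from the saddle, and to zero otherwise. A birth sends $e_\ell$ to the sum of its two extensions, and a death sends it to a unit multiple of its restriction.
\end{lemma}

\begin{proof}
A merge multiplies two idempotents, which are either equal or orthogonal. For a split, $x_p+x_q+h$ acts as $h$ on the labellings where $x_p=x_q$ and as zero on the others. A single cycle saddle is compatible with every colouring and with no orientation; correspondingly, $V$ is a unit if $X=V$ and zero if $X=U$. Finally, the two idempotents of a cycle sum to $1$, and $\epsilon$ sends each of them to $1/h$.
\end{proof}

The \emph{edges} of a diagram are the pieces into which it is cut by its classical crossings. A labelling of the edges is \emph{proper} if at each classical crossing it extends over exactly one of the two resolutions. A proper $U$-labelling is an orientation of the link. A proper $V$-labelling is a \emph{$2$-colouring}: the colour of a strand changes whenever it passes through a classical crossing. A proper labelling $\ell$ determines a labelled smoothing, and so an element $\sg_\ell=e_\ell$ of $X^{-1}C(D)$. On each link component two proper labellings are either equal or opposite.

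\begin{proposition}\label{Prop:generators}
The classes of the $\sg_\ell$ form a basis of $X^{-1}H(C(D))$. If $D$ represents a knot $K$ then $X^{-1}H(\rC(D))$ has rank one. It lies in homological degree $0$ if $X=U$, and $J(K)$ if $X=V$.
\end{proposition}

\begin{proof}
We follow Bar-Natan and Morrison \cite{BM}. Group the basis elements of $X^{-1}C(D)$ by the labelling that they induce on the edges of $D$. By Lemma \ref{Lem:saddle} this splits the complex. A non-zero summand is a cube of rank one modules and isomorphisms, with one direction for each crossing at which the labelling extends over both resolutions. It is acyclic unless the labelling is proper.

A knot passes through classical crossings an even number of times, so it has two $2$-colourings as well as two orientations. Proposition \ref{Prop:reduced}(i) then gives the rank. The height of a smoothing is the sum of the signs of the crossings that receive the unoriented resolution. For an orientation there are none. Now take a $2$-colouring, leave a crossing along the knot, and return to it. The first and last edges of this loop are those joined by the oriented resolution. Their colours differ exactly when the loop passes through an odd number of crossings, that is, when the crossing is odd. The height is therefore $J(K)$, as in \cite[Proposition 4.11]{Rus18}.
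\end{proof}

\subsection{Interaction with cobordisms}
A cobordism $S$ is presented by a sequence of diagrams related by births, deaths, oriented saddles, and classical, virtual, or mixed Reidemeister moves. Composing the maps of Section \ref{Sec:complex} gives a chain map $\phi_S$ of bidegree $(0,\chi(S))$. We shall not need to know whether it depends on the presentation.

\begin{definition}
An \emph{$X$-labelling} of $S$ is a proper $X$-labelling of each diagram in the sequence, such that consecutive labellings agree outside the disc of the move. We say that $S$ is \emph{$2$-colourable} if it has a $V$-labelling.\CloseDef
\end{definition}

\begin{theorem}\label{Thm:cobordism}
Let $S$ be a cobordism between virtual knots $K_1$ and $K_2$. The map $\phi_S\colon\rC(K_1)\to\rC(K_2)$ induces an isomorphism on $U^{-1}H$. On $V^{-1}H$ it induces an isomorphism if $S$ is $2$-colourable, and zero otherwise.
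\end{theorem}

\begin{proof}
We adapt Rasmussen's argument \cite{Ras}. We claim that on $X^{-1}H(C)$
\begin{equation}\label{Eq:sum}
\phi_S[\sg_\ell]=\sum_{\mathcal L}u_{\mathcal L}\,[\sg_{\mathcal L'}],
\end{equation}
where $\mathcal L$ runs over the labellings of $S$ that begin with $\ell$, the labelling $\mathcal L'$ is the last term of $\mathcal L$, and each $u_{\mathcal L}$ is a unit. It suffices to check this for a single move between link diagrams. Lemma \ref{Lem:saddle} deals with births, deaths, and saddles. A Reidemeister move induces an isomorphism commuting with the dots outside its disc. Every link component meets the outside of the disc, so the simultaneous eigenspaces of these dots are the lines spanned by the $[\sg_\ell]$. Each is sent isomorphically to the line with the same eigenvalues, which proves \eqref{Eq:sum}.

As $S$ is connected, two labellings of it are either equal everywhere or opposite everywhere. If $S$ has a labelling it therefore has exactly two, and they restrict bijectively to the proper labellings of each $K_i$. Thus \eqref{Eq:sum} is an isomorphism if $S$ has an $X$-labelling, and zero otherwise. The orientation of $S$ is a $U$-labelling.

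Finally, no diagram in $S$ is empty, so $\phi_S$ preserves the summand $\rC$. A non-zero homogeneous map between rank one modules over $\F[X^{\pm1}]$ is an isomorphism, and the result follows.
\end{proof}

\section{The zigzag invariant}\label{Sec:zigzag}

\subsection{Definition}
In this section complexes are bigraded, free, and finitely generated over $\R$, with differential of bidegree $(1,0)$. Chain maps preserve bidegree. Put $C_U=C/VC$ and $C_V=C/UC$, so that $C_X$ is a complex over $\F[X]$, and let $T_X(C)$ be $H(C_X)$ modulo torsion.

\begin{definition}
A complex $C$ is \emph{knot-like} if $T_U(C)$ and $T_V(C)$ have rank one, and the generator of $T_U(C)$ has bidegree $(0,s(C))$ with $s(C)$ even. We denote the bidegree of the generator of $T_V(C)$ by $(s_2(C),s_1(C))$.

Write $C\le C'$ if some chain map $C\to C'$ is non-zero on $T_U$. Call $C$ and $C'$ \emph{equivalent} if $C\le C'\le C$, and let $\ZZ$ be the set of equivalence classes of knot-like complexes.\CloseDef
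\end{definition}

For a knot $K$ the complex $\rC(K)$ is knot-like, by Proposition \ref{Prop:generators}. To see that $s$ is even, note that $U$ has even degree, so that $s\equiv w(D)+c-1\pmod 2$, where $c$ counts the cycles of the oriented smoothing. Each oriented resolution changes the number of components by one, so $c\equiv w(D)+1\pmod 2$.

\begin{definition}
The \emph{zigzag invariant} $\zz(K)\in\ZZ$ is the class of $\rC(K)$. We write $s(K)$, $s_1(K)$, and $s_2(K)$ for the corresponding degrees of $\rC(K)$.\CloseDef
\end{definition}

\begin{remark}
Setting $U=0$ and $V^2=1$ in $C(K)$ gives a filtered perturbation of the doubled Khovanov complex modulo two. By Proposition \ref{Prop:reduced}(i) its homology has dimension four, with filtration degrees $s_1+1$, $s_1$, $s_1-1$, and $s_1-2$. This is the normalisation of $s_1$ used in \cite{Rus18}.
\end{remark}

From now on $X_i$ denotes $V$ for odd $i$ and $U$ for even $i$. A \emph{word} is a finite sequence $a=(a_1,\dots,a_m)$ of non-zero integers, and we set $a_{m+1}=0$. Order the integers by
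\[
-1\prec-2\prec\cdots\prec0\prec\cdots\prec2\prec1
\]
and order words lexicographically.

\begin{definition}
The \emph{zigzag} $Z(s;a)$ has basis $z_0,\dots,z_m$, with $z_0$ in bidegree $(0,s)$. Its differential has one term for each $1\le i\le m$. If $a_i>0$ then $X_i^{a_i}z_{i-1}$ appears in $dz_i$, and if $a_i<0$ then $X_i^{|a_i|}z_i$ appears in $dz_{i-1}$.\CloseDef
\end{definition}

If $s$ and $m$ are even then $Z(s;a)$ is knot-like, with $T_U$ generated by $z_0$ and $T_V$ by $z_m$.

\begin{theorem}\label{Thm:classification}
\leavevmode
\begin{enumerate}[(i)]
\item Every knot-like complex is equivalent to exactly one zigzag $Z(s;a)$ with $s$ and $m$ even.
\item Tensor product makes $\ZZ$ a totally ordered Abelian group, with inverse given by duality. We have $Z(s;a)\le Z(s';a')$ if and only if $s<s'$, or $s=s'$ and $a\preceq a'$.
\item A chain map between equivalent complexes which is non-zero on $T_U$ is an isomorphism on $T_V$.
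\end{enumerate}
\end{theorem}

We write $(s;a)$ for the class of $Z(s;a)$, and $2n$ for that of $\R\{2n\}$.

\subsection{Proof of the classification}
Let $C$ be knot-like. After Gaussian elimination we may assume that $dC\subset(U,V)C$. Put $\hC=C/(U,V)C$. An element of $C$ is the same thing as a pair of elements of $C_U$ and $C_V$ with the same image in $\hC$.

For $k>0$ let $\rho^X_k\subset\hC\oplus\hC$ consist of the images of the pairs $(\beta,\alpha)$ of elements of $C_X$ with $d\alpha=X^k\beta$. Let $\rho^X_{-k}$ be the transposed relation. For $n\ne0$ let $F^X_n$ be the projection of $\rho_n^X$ to the first factor, and let $F^X_0$ be the image of the cycles of $C_X$. Chain maps preserve all of these.

By Smith normal form, $C_X$ has a homogeneous basis consisting of one cycle generating $T_X$ and of pairs $\alpha,\beta$ with $d\alpha=X^k\beta$. Give these elements \emph{levels} $0$, $-k$, and $k$, respectively. Then $F_n^X$ is spanned by the basis elements of level $\succeq n$. Let $G^X_n\subset F^X_n$ be spanned by those of level $\succ n$. Matching each $\alpha$ with its $\beta$ gives an isomorphism
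\begin{equation}\label{Eq:match}
F^X_n/G^X_n\cong F^X_{-n}/G^X_{-n}\qquad(n\ne0),
\end{equation}
and $\rho^X_n$ consists of all pairs in $F^X_n\oplus F^X_{-n}$ which correspond under it. Also $F_0^X/G_0^X=T_X/XT_X$ is one-dimensional.

\begin{definition}
Let $a$ be a word of length $m$. A \emph{path} of type $a$ is a sequence of homogeneous elements $y_0,\dots,y_m\in\hC$ with
\[
y_0\in F_0^U,\qquad (y_{i-1},y_i)\in\rho^{X_i}_{a_i},\qquad y_m\in F_0^{X_{m+1}} .
\]
A \emph{copath} of type $a$ is a sequence of homogeneous functionals $\xi_0,\dots,\xi_m$ on $\hC$ such that $\xi_0$ kills $G_0^U$, $\xi_m$ kills $G_0^{X_{m+1}}$, and $\xi_{i-1}(y)=\xi_i(y')$ for all $(y,y')\in\rho^{X_i}_{a_i}$.\CloseDef
\end{definition}

\begin{lemma}\label{Lem:compare}
Let $(y_i)$ be a path of type $a$ and $(\xi_i)$ a copath of type $b$ with $\xi_0(y_0)=1$. Then $a\preceq b$. If $a=b$ then $\xi_i(y_i)=1$ for all $i$.
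\end{lemma}

\begin{proof}
If the first $i$ letters of $a$ and $b$ agree then $\xi_i(y_i)=\xi_0(y_0)=1$. For $X=X_{i+1}$, the element $y_i$ lies in $F^X_{a_{i+1}}$ and $\xi_i$ kills $G^X_{b_{i+1}}$. The first space is therefore not contained in the second, so $a_{i+1}\preceq b_{i+1}$.
\end{proof}

\begin{lemma}\label{Lem:exist}
There is a unique word $a(C)$ which is the type of both a path and a copath with $\xi_0(y_0)=1$. Its length is even.
\end{lemma}

\begin{proof}
We construct graded subspaces $N_i\subset P_i\subset\hC$ with $\dim P_i/N_i=1$, starting from $P_0=F^U_0$ and $N_0=G^U_0$. At step $i$ we suppress the superscript $X_i$. Let $a_i$ be the $\prec$-greatest level with $P_{i-1}\cap F_{a_i}\not\subset N_{i-1}$, so that
\begin{equation}\label{Eq:greedy}
P_{i-1}\cap G_{a_i}\subset N_{i-1}.
\end{equation}
If $a_i=0$ we stop and put $m=i-1$. Otherwise let $P_i$ and $N_i$ be the images of $P_{i-1}$ and $N_{i-1}$ under the relation $\rho_{a_i}$. By \eqref{Eq:match} and \eqref{Eq:greedy} we have $\dim P_i/N_i=1$, and
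\[
G_{-a_i}\subset N_i\subset P_i\subset F_{-a_i}.
\]
These inclusions also hold for $i=0$, with $a_0=0$.

The process stops. Indeed, if $i<j$ have the same parity then $P_i\subset N_j$ or $P_j\subset N_i$. When $a_i\ne a_j$ this follows from the inclusions above. When $a_i=a_j$ we have $i>0$, and it follows by induction from the pair $i-1,j-1$. So the $P_i$ of each parity have distinct dimensions.

Choose a homogeneous $y_m\in P_m\cap F_0^{X_{m+1}}$ outside $N_m$. Working backwards, choose homogeneous $y_{i-1}\in P_{i-1}$ with $(y_{i-1},y_i)\in\rho_{a_i}$. This is a path. By \eqref{Eq:greedy} there is a homogeneous functional $\xi_m$ which kills $N_m+G_0^{X_{m+1}}$ and has $\xi_m(y_m)=1$. Given $\xi_i$ killing $N_i$, transfer it to $F_{a_i}$ using \eqref{Eq:match}. The result kills $N_{i-1}\cap F_{a_i}$, so it extends to a homogeneous functional $\xi_{i-1}$ killing $N_{i-1}$. This gives a copath with $\xi_0(y_0)=\xi_m(y_m)=1$.

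As $F_0^U/G_0^U$ is one-dimensional, the path of one such pair and the copath of another again satisfy $\xi_0(y_0)=1$. Uniqueness follows from Lemma \ref{Lem:compare}. If $m$ were odd then $X_{m+1}=U$, and reading the path and copath backwards would give a pair of type $(-a_m,\dots,-a_1)$. By uniqueness the middle letter would equal its negative, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:classification}]
Let $a=a(C)$ and $Z=Z(s(C);a)$, and take the path and copath of Lemma \ref{Lem:exist}. Each $y_i$ occurs in exactly one condition involving $U$ and one involving $V$. These provide homogeneous lifts of $y_i$ to $C_U$ and to $C_V$, and hence a lift to $C$. Sending $z_i$ to this lift defines a map $Z\to C$. It is a chain map modulo $U$ and modulo $V$, so it is a chain map.

Passing to the dual basis negates all levels, so a copath of type $a$ in $C$ is a path of type $-a$ in $C^*$. It gives a chain map $Z^*\to C^*$, and thus a chain map $C\to Z$. The composite $Z\to C\to Z$ is non-zero on $T_U$ because $\xi_0(y_0)=1$. Hence $C$ is equivalent to $Z$. For a knot-like zigzag, the basis $(z_i)$ and its dual show that $a(Z(s;a))=a$.

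Now let $f\colon C\to C'$ be non-zero on $T_U$. It sends the generator to a power of $U$ times the generator, so $s(C)\le s(C')$. Suppose that equality holds. Then $f$ is an isomorphism on $T_U$, and Lemma \ref{Lem:compare} applies to the image of the path of $C$ and the copath of $C'$. It gives $a(C)\preceq a(C')$. If these words are equal it also shows that $f(y_m)\notin G_0^V$, so that $f$ is an isomorphism on $T_V$. This proves $(i)$, $(iii)$, and the `only if' part of $(ii)$.

By the K\"unneth theorem $T_X(C\otimes C')=T_X(C)\otimes T_X(C')$, so tensor product is defined on $\ZZ$ and respects $\le$. The rank of a knot-like complex is odd, so the composite of the natural maps $\R\to C\otimes C^*\to\R$ is the identity. Thus $C^*$ is inverse to $C$.

It remains to show that the order is total, and for this it is enough to compare $Z(s;a)$ with $\R$. Replacing it by its dual $Z(-s;-a)$ if necessary, we may assume that either $s>0$, or $s=0$ and $a_1\ge0$. In both cases $U^{s/2}z_0$ is a cycle, so $\R\le Z(s;a)$.
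\end{proof}

\subsection{Properties}\label{Subsec:properties}

\begin{proposition}\label{Prop:properties}
We have $\zz(K_1\#K_2)=\zz(K_1)+\zz(K_2)$ for any connect sum, and $\zz(\overline K)=-\zz(K)$. If $\zz(K)=(s;a)$ then
\[
s_1(K)=s-\sum_{i\text{ odd}}a_i-2\sum_{i\text{ even}}a_i,\qquad s_2(K)=J(K)=-\sum_i\sgn a_i .
\]
If $K$ has a diagram without odd crossings, in particular if $K$ is classical, then $a$ is empty.
\end{proposition}

\begin{proof}
The first sentence follows from Proposition \ref{Prop:reduced}. By Theorem \ref{Thm:classification}(iii) the pair $(s_2,s_1)$ is the bidegree of $z_m$, which gives the formulae. That $s_2=J$ is part of Proposition \ref{Prop:generators}.

Suppose that $D$ has no odd crossings. Take a $2$-colouring and reverse the orientation of the green edges. The resulting orientation of the edges extends over every smoothing. There are then no single cycle saddles, and if all dots carry this orientation the differential involves $U$ and $V$ only through $h$. So $\rC(D)$ is induced from a complex over $\F[h]$. By Smith normal form it has a summand of rank one, and this summand carries $T_U$.
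\end{proof}

The next estimate is the simplest of the slice-Bennequin type; compare \cite{Rus19}.

\begin{lemma}\label{Lem:estimate}
Let $D$ be a diagram of a virtual knot $K$. Let $c_U$ and $c_V$ be the numbers of cycles in its oriented and its $2$-coloured smoothing. Then
\[
|s_1(K)-J(K)-w(D)|\le c_V-1 .
\]
If all classical crossings of $D$ are positive then $s(K)=w(D)-c_U+1$.
\end{lemma}

\begin{proof}
Identify $\rC(D)$ with $(C(D)/x_pC(D))\{-1\}$. Let $\ell$ be the proper $X$-labelling with $x_p\sg_\ell=0$, and $\Gamma$ its smoothing. The element $\gamma=h^{c_X-1}\sg_\ell$ is a product of factors $x_q$ or $x_q+h$, one for each cycle missing $p$. It therefore lies in $\rC(D)_X$. It is a non-torsion cycle by Proposition \ref{Prop:generators}, so the generator of $T_X$ has quantum degree at least
\[
\deg\gamma=|\Gamma|+w(D)-c_X+1 .
\]
Applying this to $D$ and $\overline D$ with $X=V$ gives the inequality. If $D$ is positive and $X=U$ then there are no boundaries in homological degree $0$. As $\gamma$ is not divisible by $U$, it generates $T_U$.
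\end{proof}

As an example take the positive virtual trefoil, the closure of $\sigma^2\tau$. Its complex is $\R\to\R^2\to\R^2$, with first map $(V,V)$. The two splits send $1$ to $y$ and to $y+U$, where $1,y$ is a basis of the last term. Cancelling one pair of generators leaves
\[
\R\xrightarrow{\;V\;}\R\xrightarrow{\;U\;}\R .
\]
Thus $\zz=(2;-1,-1)$ and $(s_1,s_2)=(5,2)$. For the mirror image this agrees with the computation for the knot $2.1$ in \cite{Rus18}.

\section{Applications}\label{Sec:applications}

\subsection{Genus bounds}\label{Subsec:genus}

\begin{theorem}\label{Thm:main}
Let $S$ be a cobordism of genus $g$ between virtual knots $K_1$ and $K_2$.
\begin{enumerate}[(i)]
\item $|\zz(K_1)-\zz(K_2)|\le2g$.
\item If $S$ is not $2$-colourable then this inequality is strict.
\item If $S$ is $2$-colourable then $s_2(K_1)=s_2(K_2)$ and $|s_1(K_1)-s_1(K_2)|\le2g$.
\end{enumerate}
\end{theorem}

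\begin{proof}
The map $\phi_S\colon\rC(K_1)\to\rC(K_2)\{2g\}$ preserves bidegree, and is non-zero on $T_U$ by Theorem \ref{Thm:cobordism}. Hence $\zz(K_1)\le\zz(K_2)+2g$. If equality holds then $\phi_S$ is non-zero on $T_V$ by Theorem \ref{Thm:classification}(iii), so $S$ is $2$-colourable by Theorem \ref{Thm:cobordism}.

If $S$ is $2$-colourable then $\phi_S$ sends the generator of $T_V$ to a power of $V$ times the generator. Comparing bidegrees gives $s_2(K_1)=s_2(K_2)$ and $s_1(K_1)\le s_1(K_2)+2g$. Running $S$ backwards gives the other half of each statement.
\end{proof}

Taking $g=0$ shows that $\zz$ is a concordance invariant, and with it $s_1$ and $s_2$. By Proposition \ref{Prop:properties}, a knot whose word is non-empty is not concordant to a classical knot. Taking $K_2$ to be the unknot gives a bound on the slice genus $g^*$.

\begin{corollary}
Let $\zz(K)=(s;a)$. Then $2g^*(K)\ge|s|$. If $a$ is non-empty and $sa_1\ge0$ then $2g^*(K)\ge|s|+2$.
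\end{corollary}

For positive knots the improvement requires no computation.

\begin{corollary}\label{Cor:positive}
Let $K$ have a positive diagram with at least one odd crossing, and let $T$ be a classical knot. Every cobordism $S$ between them satisfies $2g(S)\ge s(T)-s(K)+2$.
\end{corollary}

\begin{proof}
As $J(K)>0$ the word of $K$ is non-empty. If $a_1>0$, the non-zero element $y_1$ of its path would lie in homological degree $-1$, where the complex vanishes. So $a_1<0$ and $\zz(K)<s(K)$. Therefore $2g(S)\ge\zz(T)-\zz(K)>s(T)-s(K)$.
\end{proof}

\begin{corollary}\label{Cor:torus}
Let $n\ge k\ge1$. The least genus of a cobordism between $T(2,2n+1)$ and the closure of $\sigma^{2k}\tau$ is $n-k+1$.
\end{corollary}

\begin{proof}
By Lemma \ref{Lem:estimate} the two knots have $s=2n$ and $s=2k$. Every classical crossing of the second is odd, so Corollary \ref{Cor:positive} gives the lower bound. One oriented saddle inserts or removes a letter $\sigma$ or $\tau$, so $2n-2k+2$ saddles take $\sigma^{2n+1}$ to $\sigma^{2k}\tau$.
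\end{proof}

The rational invariant of \cite{DKK} takes the same values as $s$ on positive diagrams, so it gives only $n-k$ here.

\subsection{Knots of slice genus one}\label{Subsec:unbounded}
We now show that Theorem \ref{Thm:main}(iii) needs its hypothesis. The examples are Whitehead doubles in which one crossing of the clasp is virtual. The orientation runs in opposite directions along the two edges of the band, which keeps the genus small. The $2$-coloured smoothing, however, is that of a parallel cable.

Let $\kappa$ be the two-strand tangle formed by a cap joining the lower ends and a cup joining the upper ends, which meet in a classical crossing on the left and a virtual crossing on the right. For $n$ odd and $j$ even let $W_{n,j}$ be the closure of the four-strand tangle
\[
(\sigma_2\sigma_1\sigma_3\sigma_2)^n\,\sigma_1^{-2n-j}\,\kappa .
\]
Here the $\sigma_i$ are the standard braid generators, $\kappa$ lies on the first two strands, and its classical crossing is chosen to be positive. This knot consists of the two edges of a twisted band along $T(2,n)$, joined by the clasp $\kappa$.

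\begin{theorem}\label{Thm:unbounded}
We have
\[
g^*(W_{n,j})\le1,\qquad s_2(W_{n,j})=j,\qquad |s_1(W_{n,j})-(2n+2j+1)|\le3 .
\]
In particular $s_1$ is unbounded above and below on knots of slice genus one with $s_2=j$.
\end{theorem}

\begin{proof}
The edges of the band are oppositely oriented, so an oriented saddle cuts it. Retracting the two halves leaves two circles meeting in one classical and one virtual crossing. A second saddle merges them into a knot with one classical crossing, which is trivial. Thus $g^*\le1$.

Resolve every classical crossing vertically. This gives four concentric cycles, the second with a virtual kink, and every crossing joins consecutive cycles. It is therefore the $2$-coloured smoothing, and $c_V=4$. The vertical resolution is the oriented one at the clasp, and wherever an edge of the band crosses itself. It is the unoriented one wherever the two edges cross each other, so these are the odd crossings.

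The first factor contributes $2n$ to the writhe from self-crossings of the edges, and $-2n$ from crossings between them. The second contributes $2n+j$, all from crossings between them. Hence $J=j$ and $w=2n+j+1$, and Lemma \ref{Lem:estimate} gives the estimate. Whenever $s_1\ne0$ the knot is not slice, so that $g^*=1$.
\end{proof}

For instance, $W_{3,0}$ has $s_2=0$ and $s_1\ge4$, so \eqref{Eq:old} fails for a genus one cobordism from it to the unknot.

\subsection{Linear independence}\label{Subsec:rank}
To separate infinitesimal elements of $\ZZ$, we measure how far the differential can be followed from the generator of $T_U$ before a first power of $V$ is met.

\begin{definition}
A \emph{run} of length $n$ in a knot-like complex $C$ is a sequence $r_0,\dots,r_n\in C$, with $r_i$ of bidegree $(i,s(C)+2i)$, such that $r_0$ reduces to a cycle generating $T_U(C)$ and
\[
dr_{2i}=V^2r_{2i+1},\qquad dr_{2i+1}=Ur_{2i+2}
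\]
whenever the indices are at most $n$. Let $\lambda(C)\le\infty$ be the supremum of the lengths of runs. It is unaffected by shifts in quantum degree.\CloseDef
\end{definition}

\begin{lemma}\label{Lem:runs}
If $C\le C'$ and $s(C)=s(C')$ then $\lambda(C)\le\lambda(C')$. In particular $\lambda$ is defined on $\ZZ$. Further, $\lambda(0)=\infty$ and $\lambda(z+z')\ge\min\{\lambda(z),\lambda(z')\}$.
\end{lemma}

\begin{proof}
A chain map which is an isomorphism on $T_U$ takes runs to runs. In $\R$ we have the runs $1,0,\dots,0$. Given runs $(r_i)$ and $(r'_i)$ of the same length, put
\begin{align*}
r''_{2i}&=\sum_{p+q=i}\binom ip\,r_{2p}\otimes r'_{2q},\\
r''_{2i+1}&=\sum_{p+q=i}\binom ip\left(r_{2p+1}\otimes r'_{2q}+r_{2p}\otimes r'_{2q+1}\right).
\end{align*}
The Leibniz rule gives $dr''_{2i}=V^2r''_{2i+1}$. In $dr''_{2i+1}$ the terms containing $V^2$ cancel in pairs, and the rest sum to $Ur''_{2i+2}$ by Pascal's rule. So $(r''_i)$ is a run of the same length in the tensor product.
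\end{proof}

Let $k\ge3$ be odd. Let $L_k$ be the closure of $\sigma^{-k}\tau$, with its two components oriented in opposite directions, so that all $k$ classical crossings are positive. Replace one of these crossings by two positive crossings in succession along the oriented strands. This gives a positive diagram of a knot $Q_k$, and the $0$-resolution of the added crossing returns $L_k$.

\begin{lemma}\label{Lem:link}
The complex $\rC(L_k)$ is homotopy equivalent to
\[
t_0\xrightarrow{V^2}t_1\xrightarrow{\,U\,}t_2\xrightarrow{V^2}\cdots\xrightarrow{\,U\,}t_{k-1}\xrightarrow{\,V\,}t_k ,
\]
where $t_i$ has bidegree $(i,2i+1)$ for $i<k$ and $t_k$ has bidegree $(k,2k)$.
\end{lemma}

\begin{proof}
For $i<k$, give the first $i$ crossings the $1$-resolution and the next the $0$-resolution. The result is an unknot with $k-1-i$ positive kinks. The corresponding part of the cube is therefore homotopy equivalent to a copy of $\R$ in homological degree $i$ and quantum degree $i+k-(k-1-i)=2i+1$. The only remaining smoothing has one cycle and height $k$. As $\rC(L_k)$ is an iterated mapping cone of these pieces, it is homotopy equivalent to a complex with the stated generators.

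The link has no $2$-colouring, as each component passes through $k$ crossings. By Proposition \ref{Prop:generators} the complex is acyclic after inverting $V$, so $dt_i$ involves $V$ exactly when $i$ is even. After inverting $U$ the homology lies in degrees $0$ and $k$, the heights of the two oriented smoothings. So $dt_i$ involves $U$ exactly when $i$ is odd and less than $k$. The degrees determine the exponents.
\end{proof}

\begin{lemma}\label{Lem:Q}
We have $s(Q_k)=2$ and $\lambda(\zz(Q_k))=k-1$.
\end{lemma}

\begin{proof}
The oriented smoothing of $Q_k$ has $k$ cycles, and the crossings join them in a $k$-gon with one side doubled. Lemma \ref{Lem:estimate} gives $s=2$.

Any set of $i<k$ crossings spans a bipartite subgraph of this polygon. After reversing the cycles in one part, the corresponding saddles all respect orientation, so each changes the number of cycles by one. A smoothing of height $i<k$ therefore has $c\equiv k+i\pmod 2$ cycles. The quantum degrees of its basis elements are congruent to $(c-1)+i+(k+1)$, and so are even.

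Let $r_0$ be a homogeneous lift of a cycle generating $T_U$. Then $dr_0$ is divisible by $V$, and by parity $dr_0=V^2r_1$ for some $r_1$. As $V^2dr_1=0$ we may write $dr_1=Ur_2$. As $Udr_2=0$ the element $dr_2$ is divisible by $V$. Continuing in this way we obtain a run of length $k-1$.

Suppose that there is a run of length $k$. Project onto the $0$-resolution of the added crossing. This is a chain map $\rC(Q_k)\to\rC(L_k)\{1\}$ which is the identity in homological degree $0$, where there are no boundaries. The image of $r_0$ is therefore non-zero in $U^{-1}H$. In the complex of Lemma \ref{Lem:link} it has the degree of $t_0$, so it equals $t_0$. By induction the image of $r_i$ is $t_i$ for all $i<k$. But $dt_{k-1}=Vt_k$ is not divisible by $V^2$, a contradiction.
\end{proof}

\begin{theorem}\label{Thm:rank}
The elements $2,\zz(Q_3),\zz(Q_5),\dots$ of $\ZZ$ are linearly independent. Consequently there is an infinite family of virtual knots with $s=s_1=s_2=0$ whose zigzag invariants are linearly independent.
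\end{theorem}

\begin{proof}
Put $\delta_k=2-\zz(Q_k)$, so that $s(\delta_k)=0$ and $\lambda(-\delta_k)=k-1$. For every $n\ge0$, Lemma \ref{Lem:runs} gives $\lambda(-n\delta_{k+2})\ge k+1$. By the same lemma we cannot have $-n\delta_{k+2}\le-\delta_k$. As the order is total,
\[
\delta_k>n\delta_{k+2}\qquad\text{for all }n\ge0 .
\]
In particular each $\delta_k$ is positive. Also $2>n\delta_3$ for all $n$, as $s(\delta_3)=0$. Each term of the sequence $2,\delta_3,\delta_5,\dots$ thus exceeds all multiples of the later terms. A non-trivial linear combination of them has the sign of its first non-zero coefficient, so they are linearly independent.

By Proposition \ref{Prop:properties} the values of $\zz$ form a subgroup of $\ZZ$, which we have shown to have infinite rank. By the K\"unneth theorem $(s,s_1,s_2)$ is a homomorphism from this subgroup to $\Z^3$, so its kernel also has infinite rank.
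\end{proof}

\end{document}
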